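\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\alph*)}}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\J}{\mathrm{J}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
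\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{question}{Question}

\begin{document}

\title[Group actions with an open orbit on affine threefolds]{Algebraic group actions with an open orbit\\ on affine threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify normal affine threefolds on which an algebraic group acts with an open orbit. The proof reduces the problem to solvable groups and then to finite sets of valuations on the plane. We show that the smooth acyclic threefolds in the classification are exactly the affine 3-space and the Koras--Russell threefolds of the first kind. We also obtain normal forms for all connected algebraic groups acting on the affine 3-space with an open orbit.
\end{abstract}

\maketitle

\section{Introduction}

Affine varieties with an open orbit of a reductive group are the subject of an extensive theory; see~\cite{Ti11}. Much less is known for non-reductive groups. One source of examples is provided by algebraic monoids, since the unit group of an irreducible monoid is an open orbit for left and right multiplication. Arzhantsev, Avdeev, and Zaitseva~\cite{AAZ} found all monoid structures on~$\AA^3$. Their main step is to forget a part of the two-sided action and to study a smaller group that still has an open orbit. In this paper we treat the general problem behind that step. We allow any algebraic group, any action with an open orbit, and any normal affine threefold.

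We work over~$\CC$. A normal irreducible affine variety $X$ is called \emph{quasihomogeneous} if some algebraic group acts on it with an open orbit. No condition is imposed on the complement of this orbit. Put $n=\dim X$.

For $n=1$ the only such varieties are $\AA^1$ and~$\GG_m$.

For $n=2$, Gizatullin~\cite{Gi71} and Popov~\cite{Po73a} settled the case where the open orbit has finite complement, and Flenner and Zaidenberg~\cite{FZ05} obtained the full classification. On $\AA^2$ itself every algebraic group action is affine or triangular in suitable coordinates.

For $n=3$, Popov treated the group~$\SL_2$ in~\cite{Po73b} and open orbits with finite complement in~\cite{Po75}. Actions of connected reductive groups on $\AA^3$ are linearizable; see~\cite{KP85,KKMR}. Threefolds with an action of a two-dimensional torus are covered by the theory of complexity one; see~\cite{Li10}. For projective threefolds we refer to~\cite{Ke98}.

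Below we complete the classification in the affine case. The essential new case, as in~\cite{AAZ}, is that of a one-dimensional torus together with a unipotent group having two-dimensional orbits.

We first introduce the varieties that appear in the answer. Let $T=\GG_m^r$ and $V=\AA^{3-r}$, and denote the characters of $T$ by $t^m$, $m\in\ZZ^r$. By a \emph{valuation} on $V$ we mean either the trivial valuation of $\CC(V)$ or a positive rational multiple of the order of vanishing along a prime divisor on a normal birational model of~$V$. Consider pairs $(\rho,v)$, where $\rho\in\QQ^r$ and $v$ is a valuation on~$V$, up to a common positive rational factor. A finite set $S$ of such pairs is \emph{positive} if there is $m\in\ZZ^r$ with $\langle\rho,m\rangle>0$ for all $(\rho,v)\in S$. For a positive set we define the algebra
\begin{equation}\label{AS}
A(S)=\bigoplus_{m\in\ZZ^r}A_mt^m,\qquad
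A_m=\{g\in\CC[V]\mid \langle\rho,m\rangle+v(g)\ge0\ \text{ for all }(\rho,v)\in S\}
\end{equation}
and put $X(S)=\Spec A(S)$. We call $S$ \emph{irredundant} if no proper subset defines the same algebra. If a finite subgroup $F\subset T$ acts linearly on $V$ and preserves~$S$, then its diagonal action on $T\times V$ extends to~$X(S)$.

For $r\ne1$, every positive set is called \emph{admissible}. Let $r=1$. Replacing $t$ by $t^{-1}$ if necessary, we may take all $\rho$ equal to~$1$, so that $S$ is a finite set of valuations on the plane. Choose a sequence of point blow-ups $\pi\colon Z\to\PP^2\supset V$ such that every nontrivial $v\in S$ has the form $a^{-1}\ord_E$ for a curve $E\subset Z$. For each curve $E$ occurring in this way, let $a_+(E)$ and $a_-(E)$ be the smallest and the largest of the corresponding numbers~$a$, and put
\[
D_+=\sum_{E\text{ at infinity}}a_+(E)E,\qquad D_-=-\sum_E a_-(E)E.
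\]
Let $B$ be the union of the curves at infinity that do not occur. We call $S$ \emph{definite}, \emph{degenerate}, or \emph{indefinite} if the intersection form on the components of $B$ is negative definite, is negative semidefinite with a nonzero kernel, or takes a positive value, respectively. In the first case put $B_0=\varnothing$. In the other two cases $B$ contains the strict transform $L_\infty$ of the line at infinity, and $B_0$ denotes the connected component of $B$ containing~$L_\infty$.

Let $P_\pm$ be the largest $\QQ$-divisor on $Z_0=Z\setminus B_0$ that does not exceed $D_\pm$ outside $B$ and has nonnegative degree on all complete curves in~$Z_0$. In the cases used below it exists and is found by linear programming; see Lemma~\ref{pospart}. Let $\Delta_\pm$ be the union of the complete curves in $Z_0$ on which $P_\pm$ has degree zero. We say that a $\QQ$-divisor is \emph{torsion along} a complete curve $\Delta$ if, for every effective divisor $N$ supported on~$\Delta$, some positive multiple of it restricts to the trivial line bundle on the scheme~$N$. The set $S$ is \emph{admissible} in each of the following cases:
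\begin{enumerate}[label=\textup{(A\arabic*)}]
\item $S$ is definite and $P_+$ is torsion along $\Delta_+$;
\item $S$ is degenerate and a generator of the kernel of the intersection form is torsion along~$B_0$;
\item $S$ is indefinite and either contains the trivial valuation or has $P_-$ torsion along~$\Delta_-$.
\end{enumerate}
The proof will show that it suffices to test a single divisor~$N$. Thus the condition says that one line bundle on one curve has finite order.

\begin{theorem}\label{main}
The following statements are true.
\begin{enumerate}
\item A normal affine threefold is quasihomogeneous if and only if it is isomorphic to a variety in Table~\textup{\ref{tab}}.
\item Let $O$ be a three-dimensional homogeneous space of a connected solvable linear algebraic group~$G$. Then $O\simeq(T\times V)/F$ for a torus $T\subset G$ and some $V,F$ as above. The map $S\mapsto X(S)/F$ is a bijection from irredundant $F$-stable admissible sets whose pairs define $G$-invariant valuations of $\CC(O)$ to isomorphism classes of normal affine $G$-equivariant open embeddings of~$O$.
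\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering
\caption{Quasihomogeneous affine threefolds}\label{tab}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\hline
$r$ & Variety & Data\\ \hline\hline
-- & embedding of $\SL_2/\Gamma$, $\Gamma$ finite & listed in \cite{Po73b}\\ \hline
$0$ & $\AA^3$ & none\\ \hline
$1$ & $X(S)/F$ & valuations on $\AA^2$ satisfying (A1), (A2), or (A3)\\ \hline
$2$ & $X(S)/F$ & any positive set of pairs $(\rho,\,a\ord_c)$, $a\ge0$, $c\in\PP^1$\\ \hline
$3$ & toric variety & a strictly convex rational polyhedral cone\\ \hline
\end{tabular}
\end{table}

In part~(b), a pair $(\rho,v)$ defines the valuation $\sum g_mt^m\mapsto\min_m(\langle\rho,m\rangle+v(g_m))$. We call $r$ the \emph{rank}. The classification is equivariant, and the same abstract variety may appear in the table many times.

Recall that the \emph{Koras--Russell threefolds of the first kind} are the hypersurfaces
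\begin{equation}\label{KR}
x+x^ey+z^b+w^a=0,\qquad a,b,e\ge2,\quad\gcd(a,b)=1.
\end{equation}
They are smooth and contractible~\cite{KR97} but not isomorphic to~$\AA^3$~\cite{KML97}. They occur in rank~$1$. For instance, the substitution
\[
x=t^6,\quad z=t^3p,\quad w=t^2q,\quad y=-t^{-6}(1+p^2+q^3)
\]
presents the Russell cubic $x+x^2y+z^2+w^3=0$ as $X(S)/\mu_6$, where $S$ consists of one valuation on the $(p,q)$-plane. Our second result characterizes these threefolds. A variety is \emph{acyclic} if it has the integral homology of a point.

\begin{theorem}\label{acyclic}
A smooth acyclic affine threefold is quasihomogeneous if and only if it is isomorphic to $\AA^3$ or to a Koras--Russell threefold of the first kind.
\end{theorem}

We now turn to actions on $\AA^3$. Split the coordinates $x,y,z$ into consecutive blocks of sizes $n_1,\dots,n_l$. Let $\J(n_1,\dots,n_l)$ be the group of automorphisms that transform each block affinely, with coefficients that are polynomials in the preceding blocks. Thus $\J(3)$ is the affine group and $\J(1,1,1)$ is the triangular group. A \emph{chart} is a pair $(p,q)$ such that
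\[
\CC[x^{\pm1},p,q]=\CC[x^{\pm1},y,z]
\]
and $x,y,z,p,q$ are homogeneous for some $\ZZ$-grading with $\deg x>0$. Charts are homogenizations of coordinate systems on the plane $x=1$; see Lemma~\ref{homog}(a). Let $\J_{p,q}(1,2)$ and $\J_{p,q}(1,1,1)$ consist of the automorphisms of $\AA^3$ that multiply $x$ by a constant and have the indicated block form in $x,p,q$, where the coefficients may involve~$x^{-1}$.

\begin{theorem}\label{space}
Every connected algebraic subgroup of $\Aut(\AA^3)$ with an open orbit is conjugate to a subgroup of one of the groups
\[
\J(3),\quad\J(2,1),\quad\J(1,2),\quad\J(1,1,1),\quad\J_{p,q}(1,2),\quad\J_{p,q}(1,1,1),
\]
where $(p,q)$ is a chart. Each of these groups contains a connected algebraic subgroup with an open orbit.
\end{theorem}

The last two families cannot be omitted. Moreover, while the monoid structures of~\cite{AAZ} depend only on integer parameters, actions of three-dimensional groups on $\AA^3$ with an open orbit vary in families of arbitrarily large dimension; see Example~\ref{moduli}.

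In Section~\ref{prelim} we state the known results that we use. Section~\ref{reduction} reduces the classification to the question of when $A(S)$ is finitely generated. We answer this question and prove Theorem~\ref{main} in Section~\ref{proofmain}. Theorems~\ref{acyclic} and~\ref{space} are proved in Sections~\ref{proofacyclic} and~\ref{proofspace}. Section~\ref{examples} contains examples and open questions.

\section{Preliminaries}\label{prelim}

An action of $\GG_m$ on an affine variety $X$ is the same as a $\ZZ$-grading of~$\CC[X]$. We write $\mu_d\subset\GG_m$ for the subgroup of order~$d$. Orbits of a unipotent group on an affine variety are closed and isomorphic to affine spaces. We also use the following results.

\begin{enumerate}[label=\textup{(P\arabic*)},leftmargin=*]
\item\label{plane}
Every algebraic subgroup of $\Aut(\AA^2)$ is conjugate to a subgroup of the affine or the triangular group~\cite{Ka79}. If $\CC[p,q]/(f)$ is a polynomial ring in one variable, then $f$ is a coordinate~\cite{AM75,Su74}. By complete reducibility, a finite cyclic subgroup of the affine or triangular group can be diagonalized inside that group. For the same reason, a coordinate that is an eigenvector of a finite cyclic group can be completed to a coordinate system by another eigenvector.

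\item\label{smith}
Let $X$ be a smooth acyclic affine variety. Then $\CC[X]$ is factorial and its units are constant~\cite{Fu82}. If $\GG_m$ acts on~$X$, then $X^{\GG_m}$ is smooth and acyclic, and $X^{\mu_k}$ is smooth and connected for every prime power~$k$. The topological assertions here are Smith theory; see~\cite[Chapter~III]{Br72}.

\item\label{BB}
Let $\GG_m$ act on a smooth affine variety~$X$. Denote by $X^+$ (resp.~$X^-$) the common zero set of all homogeneous functions of negative (resp.~positive) degree. Then $X^\pm$ is equivariantly isomorphic to a $\GG_m$-vector bundle over $X^{\GG_m}$. Its cotangent space at a fixed point $o$ is the part of $T_o^*X$ of nonnegative (resp.~nonpositive) degree; see~\cite{BB73,BH85}.

\item\label{linear}
An action of a connected reductive group on a smooth acyclic affine variety is isomorphic to a linear action if all invariants are constant. This follows from Luna's slice theorem; see~\cite{KP85}. The same holds for a torus action with one-dimensional quotient~\cite{KS92} and for an action of a connected semisimple group on~$\AA^3$~\cite{KP85}.

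\item\label{local}
Let a connected reductive group act on an irreducible variety~$Y$. There are a parabolic subgroup with Levi decomposition $R_u\rtimes M$, a closed subgroup $M_0$ with $[M,M]\subseteq M_0\subseteq M$, and a locally closed subvariety $C\subseteq Y^{M_0}$ such that the action map $R_u\times(M/M_0)\times C\to Y$ is an open embedding~\cite[Section~4]{Ti11}. A Borel subgroup has an open orbit if and only if $C$ is a point.

\item\label{pic}
Let $N$ be an effective divisor on a smooth projective surface whose support is a disjoint union of trees of smooth rational curves. By the exponential sequence~\cite[Section~II.2]{BHPV}, the line bundles on $N$ of degree zero on every component form the torsion-free group $H^1(N,\OO_N)$. This group vanishes if $N$ is contracted by a birational morphism $\pi$ to a smooth surface, because $R^1\pi_*\OO=0$.
\end{enumerate}

\begin{lemma}\label{homog}
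Let $A$ be an affine domain and let $0\ne x\in A$.
\begin{enumerate}
\item Suppose that $A$ is $\ZZ$-graded and $x$ is homogeneous of degree $d>0$. Restriction to $V=\{x=1\}$ maps the degree $n$ part of $A_x$ isomorphically onto the eigenspace of $\mu_d$ of weight $n$ in~$\CC[V]$. In particular, homogeneous elements generate $A_x$ over $\CC[x^{\pm1}]$ if and only if their restrictions generate~$\CC[V]$.
\item If $A'\subseteq A$ is a subalgebra containing $x$ such that $A'_x=A_x$ and $A'/xA'\to A/xA$ is injective, then $A'=A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(a) follows from $\Spec A_x=(\GG_m\times V)/\mu_d$. In~(b), let $f\in A$ and take the least $k\ge0$ with $x^kf\in A'$. If $k>0$, then $x^kf\in xA\cap A'=xA'$, which contradicts the choice of~$k$.
\end{proof}

The next lemma is a form of results of Zariski~\cite{Za62}. We include the proof for convenience.

\begin{lemma}\label{nefbig}
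Let $Q$ be a nef and big $\QQ$-divisor on a smooth projective surface~$Z$. The union $\Delta(Q)$ of the irreducible curves $C$ with $Q\cdot C=0$ has finitely many components, and the following hold.
\begin{enumerate}
\item There is an effective divisor $N$ with support $\Delta(Q)$ such that, for all sufficiently divisible~$n$, the system $|nQ|$ has no base points outside $\Delta(Q)$ and the map $H^0(Z,nQ)\to H^0(N,nQ|_N)$ is surjective.
\item For every point $c\in Z$ and every $\varepsilon>0$, some system $|nQ|$ has a member whose multiplicity at $c$ is less than~$\varepsilon n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Q\sim_\QQ Q_1+Q_2$ with $Q_1$ ample and $Q_2$ effective. Then $\Delta(Q)$ lies in the support of~$Q_2$, and it is negative definite by the Hodge index theorem. Hence there is an effective divisor $N_0$ with support $\Delta(Q)$ that has negative degree on each of its components. For curves $C$ outside the support of $Q_2$ we have $Q\cdot C\ge Q_1\cdot C$. So Nakai's criterion shows that $jQ-N_0$ is ample for all large~$j$.

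Fix such a $j$ with $jQ$ integral. Choose $k$ such that $k(jQ-N_0)$ is very ample and $k(jQ-N_0)-K_Z$ is ample, and put $N=kN_0$. If $kj$ divides~$n$, then the base locus of $|nQ|$ lies in $\Delta(Q)$, and $H^1(Z,nQ-N)=0$ by Kodaira vanishing. This proves~(a). The system $|kjQ|$ has a member that coincides with $kN_0$ near~$c$. Since $j$ can be taken arbitrarily large, we get~(b).
\end{proof}

Let us indicate the origin of the remaining methods. Describing embeddings by invariant valuations is the idea of Luna and Vust~\cite{LV83}. In rank~$2$, our description is a version of the one by polyhedral divisors in~\cite{Li10}. In rank~$1$, the algebra $\bigoplus_{n\ge0}A_n$ attached to valuations at infinity was studied by Mondal and Netzer~\cite{MN14}. For a single valuation they decide finite generation using Mondal's key forms~\cite{Mo16}. Here we need several valuations with arbitrary centers, and also the negative degrees. The proof of Theorem~\ref{acyclic} combines a descent in the spirit of Sathaye~\cite{Sa83} with Smith theory, which Koras and Russell~\cite{KR97} applied to threefolds with a $\GG_m$-action. For contractible threefolds their structure theory gives another approach. Our proof uses neither that theory nor the linearization theorem of~\cite{KKMR}.

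\section{Reduction to valuations}\label{reduction}

In this section we pass from an arbitrary group to a solvable one, and then to the algebras~\eqref{AS}. A group acting faithfully on an affine variety is linear, and its identity component has an open orbit whenever the group does. So we consider only connected linear algebraic groups.

\begin{proposition}\label{borel}
Let $G$ act faithfully and transitively on a threefold~$O$. Then either a Borel subgroup of $G$ has an open orbit in~$O$, or $G$ is isomorphic to $\SL_2$ or~$\PSL_2$.
\end{proposition}

\begin{proof}
First let $Y$ be a homogeneous space of a semisimple group $K$ on which a Borel subgroup has no open orbit. In the notation of~\ref{local} we have $\dim C\ge1$. The fixed points of a maximal torus in $Y$ are isolated, since the tangent space at such a point is a quotient of the sum of the root spaces. Hence $M_0\ne M$. It follows that $M\ne K$, and so $R_u$ is nontrivial. Therefore $\dim Y\ge3$. If equality holds, then $\dim R_u=1$. In this case one simple factor of $K$ has type $\mathsf A_1$ and the others lie in~$M_0$. These other factors are normal in $K$ and fix a point, so they act trivially on~$Y$.

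This proves the claim for semisimple~$G$. If the radical $R$ of $G$ is nontrivial, then $O/R$ is a homogeneous space of $G/R$ of dimension at most~$2$. By the above it contains an open orbit of a Borel subgroup. The preimage of this orbit is an open orbit of a Borel subgroup of~$G$.
\end{proof}

\begin{proposition}\label{orbit}
Let $O$ be a homogeneous space of a solvable group~$G$. There are a torus $T\subset G$, a finite subgroup $F\subset T$, and an $F$-module $V$ such that $O\simeq(T\times V)/F$, with $T$ acting on the first factor.
\end{proposition}

\begin{proof}
Let $U$ be the unipotent radical of $G$. The stabilizer of a point has the form $T_o\ltimes U_o$, where $U_o\subseteq U$ and $T_o$ is a closed subgroup of a maximal torus~$T'$. Choose a chain of $T_o$-stable subalgebras from $\operatorname{Lie}U_o$ to $\operatorname{Lie}U$, each an ideal of codimension one in the next, and eigenvectors $\xi_1,\dots,\xi_s$ spanning the successive quotients. The map
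\[
(y_1,\dots,y_s)\mapsto\exp(y_s\xi_s)\cdots\exp(y_1\xi_1)U_o
\]
identifies a $T_o$-module $V$ with $U/U_o$. Hence $O\simeq(T'\times V)/T_o$. It remains to take a subtorus $T\subset T'$ complementary to the identity component of $T_o$ and to put $F=T\cap T_o$.
\end{proof}

\begin{proposition}\label{embed}
The following statements are true.
\begin{enumerate}
\item In the situation of Proposition~\textup{\ref{orbit}}, normal affine equivariant open embeddings of $O$ correspond bijectively, via $S\mapsto X(S)/F$, to irredundant $F$-stable positive sets $S$ such that $A(S)$ is finitely generated and the pairs of $S$ define $G$-invariant valuations of~$\CC(O)$.
\item For any $T,V,F$ and any $F$-stable positive set $S$ with $A(S)$ finitely generated, the variety $X(S)/F$ has an open orbit of a group $T\ltimes\GG_a^s$, where $s=\dim V$.
\end{enumerate}
\end{proposition}

\begin{proof}
Note that $A(S)$ is normal. If $m$ is as in the definition of a positive set, then $t^m\in A(S)$ and $A(S)[t^{-m}]=\CC[T\times V]$.

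(a) Let $X\supseteq O$ be an embedding. By the Lie--Kolchin theorem, the ideal of $X\setminus O$ contains a nonzero semi-invariant~$f$. It has no zeros on~$O$. So $O=X_f$, and the pullback of $f$ to $T\times V$ is proportional to some~$t^m$. Let $\widetilde X$ be the normalization of $X$ in $\CC(T\times V)$. Both $T$ and $F$ act on $\widetilde X$, and we have $X=\widetilde X/F$ and $\widetilde X_f=T\times V$.

Let $D$ be a component of $\{f=0\}\subset\widetilde X$. It is $T$-stable, so the subspaces $\{\ord_D\ge k\}$ of $\CC[T\times V]$ are graded. The restriction of a divisorial valuation to a subfield is trivial or a multiple of a divisorial one~\cite[Appendix~B]{Ti11}. Thus $\ord_D$ is defined by a pair $(\rho,v)$ with $\langle\rho,m\rangle>0$. These pairs form an $F$-stable positive set $S(X)$, and $\CC[\widetilde X]=A(S(X))$ by normality. On $\CC(O)$ they give multiples of the orders of vanishing along $G$-stable divisors of~$X$, which are $G$-invariant.

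Conversely, let $S$ be as in the statement. Then $A(S)^F$ is a finitely generated normal $G$-stable subalgebra of~$\CC[O]$, and $\CC[O]$ is its localization at one element. So $X=X(S)/F$ is an embedding of $O$, and $\widetilde X=X(S)$. The valuations of the height one primes of a Krull domain belong to every family of discrete valuations defining it~\cite[Theorem~12.3]{Ma86}. We apply this to the family consisting of $S$ and the prime divisors of $T\times V$. It shows that $S(X)\subseteq S$, and hence $S(X)=S$. The same fact shows that every set of the form $S(X)$ is irredundant.

(b) Let $y_1,\dots,y_s$ be linear coordinates on $V$ that are eigenvectors of~$F$. Choose $m_i$ such that $t^{m_i}$ has the same $F$-weight as~$y_i$, and put
\[
\partial_i=t^{m_i+k|F|m}\,\partial/\partial y_i.
\]
For large $k$ these derivations send a finite set of generators of $A(S)$ into~$A(S)$. They are locally nilpotent, commute with each other and with~$F$, and are normalized by~$T$. The resulting group $T\ltimes\GG_a^s$ is transitive on $T\times V$, and its action descends to $X(S)/F$.
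\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofmain}

By Propositions~\ref{borel}--\ref{embed}, both parts of the theorem follow from the next statement.

\begin{proposition}\label{fg}
Let $\dim T+\dim V=3$ and let $S$ be a positive set. The algebra $A(S)$ is finitely generated if and only if $S$ is admissible.
\end{proposition}

In rank $1$ we use the notation of the introduction. A rational function on $Z$ with poles only at infinity is a polynomial. Hence for $n\ge0$ we have
\begin{equation}\label{sections}
A_{\pm n}=H^0(Z\setminus B,\lfloor nD_\pm\rfloor),
\end{equation}
except that $A_{-n}=0$ for $n>0$ if $S$ contains the trivial valuation. The curve $B\setminus B_0$ is always negative definite, since for $B_0\ne\varnothing$ it is contracted by~$\pi$. The following lemma adapts Bauer's construction of the Zariski decomposition~\cite{Ba09}.

\begin{lemma}\label{pospart}
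Fix a sign and suppose that $A_{\pm n}\ne0$ for some $n>0$. Then $P_\pm$ exists, and $A_{\pm n}=H^0(Z_0,\lfloor nP_\pm\rfloor)$ for all $n\ge0$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the set of real divisors on $Z_0$ that do not exceed $D_\pm$ outside $B$ and have nonnegative degree on all complete curves. It is closed under coefficientwise maximum. Indeed, if the coefficient of a complete curve $C$ in $P_1$ is at least that in~$P_2$, then $\max(P_1,P_2)-P_1$ is effective and does not contain~$C$. For $n>0$ and $0\ne g\in A_{\pm n}$ we have $-\Div(g)/n\in\mathcal P$. Fix one such element~$P_0$.

The elements $P\ge P_0$ of $\mathcal P$ are supported on a fixed finite set of curves, and the degree condition has to be imposed only on those curves. So these elements form a rational polyhedron. A recession direction of it is an effective divisor on $B\setminus B_0$ with nonnegative degree on all components of $B\setminus B_0$, and hence is zero. The polyhedron is therefore compact. Being closed under maximum, it has a largest element, which is a vertex and so is rational. This is~$P_\pm$.

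For $n>0$ the required equality follows from~\eqref{sections} and the inequality $-\Div(g)/n\le P_\pm$. For $n=0$, the polar divisor in $Z_0$ of an element of $A_0$ has the properties of a recession direction, so it is zero.
\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{fg}}]
We consider the possible values of~$r$.

\smallskip

1) $r=0$ or $r=3$. In the first case $S=\varnothing$ and $X(S)=\AA^3$. In the second case $X(S)$ is the toric variety of the cone spanned by the vectors~$\rho$.

\smallskip

2) $r=2$. Let $c_1,\dots,c_l$, with $l\ge1$, include all points of the line $V=\Spec\CC[p]$ that occur in~$S$. Each nonzero space $A_m$ is defined by lower bounds on the orders at the $c_j$ and possibly an upper bound on the degree. So $A(S)$ is spanned by the products $t^m\prod(p-c_j)^{e_j}$ that it contains. The exponents $(m,e)$ of these products are the lattice points of a rational polyhedral cone. By Gordan's lemma, $A(S)$ is finitely generated.

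\smallskip

3) $r=1$. Let $p,q$ be coordinates on $V$, and put $R^\pm=\bigoplus_{n\ge0}A_{\pm n}$. The algebra $A(S)$ is finitely generated if and only if both $R^+$ and $R^-$ are. For the ``only if'' part, note that $R^\pm$ is the algebra of $\GG_m$-invariants in $A(S)[u]$ with $\deg u=\mp1$.

\smallskip

\emph{Step 1: the divisor $H$.} If $S$ is definite, put $H=0$. Otherwise we apply the Perron--Frobenius theorem to the intersection matrix of the connected curve~$B_0$. It gives an effective integral divisor $H$ with support $B_0$ such that $H\cdot E=0$ for all $E\subset B_0$ in the degenerate case, and $H\cdot E>0$ for all $E\subset B_0$ in the indefinite case. The divisor $H$ is nef. In the degenerate case it spans the kernel of the intersection form on~$B$.

In the indefinite case $H$ is big and $\Delta(H)$ is disjoint from~$B_0$. So $H$ is semiample by Lemma~\ref{nefbig}(a).

In the degenerate case, $H$ is semiample if and only if it is torsion along~$B_0$. Indeed, if $|nH|$ is free, then its general member misses~$B_0$. Conversely, if $H$ is torsion along $B_0$, then $\OO_H(H)$ is trivial by~\ref{pic}. Since $H^1(Z,\OO_Z)=0$, a trivializing section lifts to~$Z$, and $|H|$ is free.

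\smallskip

\emph{Step 2: if $S$ is degenerate and $R^+$ is finitely generated, then $H$ is semiample.} Suppose that $A_0=\CC$. Finite generation then gives a constant $\gamma$ with $\deg g\le\gamma n$ for all $g\in A_n$. Let $\Lambda$ be the total transform of the line at infinity, and choose a rational $\varepsilon>0$ with $\varepsilon\Lambda\le D_+$ outside~$B$. For every $k$ the divisor $Q=\varepsilon\Lambda+kH$ is nef and big, and the sections of $nQ$ belong to~$A_n$. By Lemma~\ref{nefbig}(b) applied to a point of~$L_\infty$, one of them has degree greater than $(k-1)n$. This is a contradiction for large~$k$.

So $A_0$ contains a nonconstant function. Its polar divisor is nef and supported on~$B$. It therefore has square zero and is a multiple of~$H$. The divisor of zeros is then disjoint from it, and $H$ is semiample.

From now on we may assume that $H$ is semiample. Then $Z_0$ is projective over an affine variety.

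\smallskip

\emph{Step 3: $A_{-1}\ne0$ if and only if $S$ is indefinite and does not contain the trivial valuation.} Let $0\ne g\in A_{-1}$. The trivial valuation is then not in~$S$, and for large $k$ we have $g^k,g^kp,g^kq\in A_{-1}\subseteq A_0$. The maximum of the polar divisors of these functions is nef, big, and supported on~$B$. So $S$ is indefinite. Conversely, if $H$ is big, then $kH+\lfloor D_-\rfloor$ has a nonzero section for large~$k$.

If $A_{-1}=0$, then $R^-=A_0$ is a quotient of $R^+$ and needs no separate treatment. We therefore consider the minus sign only when $A_{-1}\ne0$.

\smallskip

\emph{Step 4: $R^\pm$ is finitely generated if and only if $P_\pm$ is torsion along $\Delta_\pm$.} Choose $n>0$ and $g\ne0$ with $g,gp,gq\in A_{\pm n}$, taking $g=1$ for the plus sign. In particular, $P_+$ is effective and supported at infinity. Let $\overline P$ be the closure of $P_\pm$ in $Z$ and put $Q=\overline P+kH$. For large $k$ the divisor $Q$ is big, and $Q+\Div(g)/n$ is effective with support in a finite set of curves independent of~$k$. Each curve $C$ of this set is of one of three types:
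\begin{itemize}
\item $H\cdot C>0$;
\item $C\subset Z_0$, in which case $\overline P\cdot C\ge0$ by the definition of $P_\pm$;
\item $C\subset B_0$ and $S$ is degenerate, in which case the sign is plus and $\overline P\cdot C\ge0$ because $\overline P$ is effective and does not contain~$C$.
\end{itemize}
So $Q$ is nef for large~$k$. After increasing $k$ once more, $H$ has degree zero on every component of $\Delta(Q)$. Then $\Delta(Q)$ is the disjoint union of $\Delta_\pm$ and a subset of~$B_0$.

Suppose that $P_\pm$ is torsion along $\Delta_\pm$. By Lemma~\ref{nefbig}(a), a multiple of $Q$ has a section without zeros on~$\Delta_\pm$, and hence has no base points in~$Z_0$. The section ring of a semiample $\QQ$-divisor on a normal variety that is projective over an affine variety is finitely generated. By Lemma~\ref{pospart}, so is~$R^\pm$.

Conversely, let $R^\pm$ be finitely generated. Choose $n$ such that $nP_\pm$ is integral and $A_{\pm jn}$ is spanned by $j$-fold products of elements of $A_{\pm n}$ for all $j\ge1$. At a base point of $nP_\pm$ in~$Z_0$, all sections of $jnP_\pm$ would vanish to order at least~$j$. This contradicts Lemma~\ref{nefbig}(b). So $nP_\pm$ is generated by global sections. It has degree zero on the components of $\Delta_\pm$, so a general section has no zeros there. Thus $P_\pm$ is torsion along~$\Delta_\pm$.

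\smallskip

\emph{Step 5: if $B_0\ne\varnothing$, then $P_+$ is torsion along $\Delta_+$.} The functions $1,p,q$ are sections of a multiple of~$P_+$. So $P_+$ has positive degree on every complete curve in $Z_0$ whose image in $\PP^2$ meets $V$ in a curve. Since $L_\infty\subset B_0$, the curve $\Delta_+$ is contracted by~$\pi$, and~\ref{pic} applies.

\smallskip

Steps~3 and~4 give (A1) in the definite case. Steps~1--5 give (A2) in the degenerate case, and Steps~3--5 give (A3) in the indefinite case.
\end{proof}

\section{Proof of Theorem~\ref{acyclic}}\label{proofacyclic}

The main point is the following equivariant statement, which we also need for Theorem~\ref{space}.

\begin{proposition}\label{rankone}
Let $\GG_m$ act on a smooth acyclic affine threefold~$X$. Suppose that $x\in\CC[X]$ is homogeneous of degree $d>0$ and $V=\{x=1\}$ is isomorphic to~$\AA^2$. Then one of the following holds:
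\begin{enumerate}[label=\textup{(\roman*)}]
\item $\CC[X]=\CC[x,y,z]$ for some homogeneous $y,z$;
\item there are homogeneous $y,z,w$ such that $(x,y,z,w)$ maps $X$ isomorphically onto a hypersurface~\eqref{KR}.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that the action is faithful and that (i) fails. Put $A=\CC[X]$ and $D=\{x=0\}$. Call a pair of homogeneous elements $z,w\in A$ a \emph{frame} if $A_x=\CC[x^{\pm1},z,w]$. Frames exist by~\ref{plane} and Lemma~\ref{homog}(a). So the units of $A_x$ are scalar multiples of powers of~$x$, and $x$ is prime by~\ref{smith}. Fix a point $o\in X^{\GG_m}\subset D$.

For a frame $(z,w)$, let $\Gamma$ be the closure of the image of $D$ in the $(z,w)$-plane. It is irreducible, is $\GG_m$-stable, and contains a fixed point. Since (i) fails, Lemma~\ref{homog}(b) gives $\dim\Gamma\le1$. Let $\nu(z,w)\ge0$ be the order of vanishing of $dx\wedge dz\wedge dw$ along~$D$. If $z$ vanishes on~$D$, then $(z/x,w)$ is a frame with smaller~$\nu$.

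Choose a frame with minimal~$\nu$. Then $\Gamma$ is not contained in a coordinate axis of any homogeneous coordinate system on the plane. In particular, $\Gamma$ is a curve, and $z,w$ are not divisible by $x$, hence are prime in~$A$. If $\deg z$ and $\deg w$ have opposite signs, or exactly one of them is zero, then every irreducible stable curve with a fixed point is such an axis. So either both degrees are zero, or they have the same sign and, after rescaling,
\begin{equation}\label{cusp}
\Gamma=\{z^\alpha=w^\beta\},\qquad\alpha,\beta\ge2,\quad\gcd(\alpha,\beta)=1.
\end{equation}

\smallskip

1) \emph{Both degrees are zero.} Let $h(z,w)$ be the equation of $\Gamma$, and write $h=x^ey$ with $y\in A$ not divisible by~$x$. As $\deg y<0$, the function $y|_D$ is transcendental over~$\CC[\Gamma]$. By Lemma~\ref{homog}(b), $X$ is the hypersurface $x^ey=h(z,w)$. So $X^{\GG_m}\simeq\Gamma$, and $\Gamma\simeq\AA^1$ by~\ref{smith}. Then $h$ is a coordinate by~\ref{plane}, a contradiction.

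\smallskip

2) \emph{Both degrees are negative.} A homogeneous function of positive degree is a combination of monomials $x^kz^iw^j$ with $k>0$, so it vanishes on~$D$. Hence $D=X^-$, and $D$ is smooth by~\ref{BB}. By~\eqref{cusp}, there is a homogeneous $\theta\in\CC[D]$ with $z|_D=\theta^\beta$ and $w|_D=\theta^\alpha$. Lift it to a homogeneous $g\in A$. Then $\deg g$ is negative and greater than $\deg z$ and $\deg w$. So all monomials $x^kz^iw^j$ of $g$ with $(i,j)\ne(0,0)$ have $k>0$. The remaining monomial would be a negative power of~$x$, and it does not occur since $g\in A$. Thus $g\in xA$ and $\theta=0$, a contradiction.

\smallskip

So both degrees are positive. Then $X^-$ is a proper closed subset of~$D$, and at least two of the three degrees on $T_o^*X$ are positive.

\smallskip

3) \emph{The third degree is nonnegative.} By~\ref{smith} and~\ref{BB}, $X=X^+$ is a $\GG_m$-vector bundle over a point or a line. Hence $A=\CC[u_1,u_2,u_3]$ with homogeneous $u_i$, where $\deg u_1,\deg u_2>0$ and $\deg u_3\ge0$. The group $\mu_d$ acts linearly on~$V$, so $V^{\mu_d}$ is a nonempty affine space. Consequently $x$ contains a monomial in variables whose degrees are divisible by~$d$. We may assume that this monomial involves $u_1$, and then $\deg u_1=d$.

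If $\deg u_3>0$, then $x=\gamma u_1+h(u_2,u_3)$ with $\gamma\in\CC^\times$. If $\deg u_3=0$, then $x=f_1(u_3)u_1+f_2(u_3)u_2^j$ with $f_1\ne0$. When $\deg u_2=d$, we have $j=1$, and $f_1,f_2$ are coprime because $x$ is prime. Otherwise $V^{\mu_d}$ is given in the coordinate subspace $X^{\mu_d}$ by $f_1(u_3)u_1=1$, which forces $f_1$ to be constant. In every case $x$ belongs to a homogeneous coordinate system. This is~(i), a contradiction.

\smallskip

4) \emph{The degrees on $T_o^*X$ are $a,b,-c$ with $a,b,c>0$.} Faithfulness gives $\gcd(a,b,c)=1$. The surface $X^+$ is a plane with homogeneous coordinates of degrees $a$ and~$b$. Its equation $y\in A$ is homogeneous of degree~$-c$. Put $\varphi=x|_{X^+}$.

We claim that $\varphi$ has no linear term. Otherwise $\varphi$ is a coordinate on $X^+$, and so $\CC[V]/(y)=\CC[X^+]/(\varphi-1)$ is a polynomial ring. By~\ref{plane} there is a frame of the form $(y,z')$. Choose one with $\nu$ minimal among frames of this form. The function $z'$ is not identically zero on $X^+$, so $\deg z'\ge0$. As observed above, $y$ or $z'-z'(o)$ must then vanish on~$D$. The first is impossible, and the second contradicts minimality. This proves the claim. In particular, $d>1$.

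Let $k>1$ be a prime power dividing~$d$. By~\ref{smith}, $X^{\mu_k}$ is smooth, irreducible, and contains~$o$. So it is the closure of $\GG_m\cdot V^{\mu_k}$. The set $V^{\mu_k}$ is either the origin or a coordinate axis for $z,w$. In the first case $X^{\mu_k}$ is a smooth curve mapped birationally to $\AA^1$ by~$x$. Then $dx(o)\ne0$, contrary to the claim. Hence $X^{\mu_k}$ is $\{z=0\}$ or $\{w=0\}$. We obtain a factorization $d=d_1d_2$ into coprime factors such that $\mu_{d_1}$ fixes $\{z=0\}$ pointwise and $\mu_{d_2}$ fixes $\{w=0\}$ pointwise.

Assume that $d_1>1$. Then $\{z=0\}$ is smooth at~$o$, so $dz(o)\ne0$. We may suppose that $\deg z=a$. Then $z$ restricts to a homogeneous coordinate on~$X^+$, and $d_1$ divides $b$ and~$c$. The polynomial $\varphi$ is not divisible by~$z$. Indeed, otherwise $y$ has no zeros on $\{z=0,\ x\ne0\}=\Spec\CC[x^{\pm1},w]$. It is then proportional to a negative power of $x$ on $\{z=0\}$, which is impossible at~$o$. So $\varphi$ contains a pure power of the second coordinate, and this power is not linear. Thus $b$ is a proper divisor of~$d$, and it follows that $d_2>1$.

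The same argument now applies to~$w$. The degrees of $z$ and $w$ are different, since $\mu_{d_2}$ fixes $z$ but not~$w$. Therefore $\deg w=b$, the functions $y,z,w$ are local coordinates at~$o$, the number $d_2$ divides $a$ and~$c$, and $a$ divides~$d$. Since $\gcd(a,b,c)=1$, the number $a$ is prime to $d_1$ and $b$ is prime to~$d_2$. So $a=d_2$ and $b=d_1$. The only monomials in $z,w$ of degree $d=ab$ are $z^b$ and $w^a$, and both occur in~$\varphi$. After rescaling, $\varphi=-z^b-w^a$.

It follows that $y$ divides $x+z^b+w^a$. This element is irreducible in~$A_x$, and $y$ is not a unit there. After rescaling $y$ we get $x+x^ey+z^b+w^a=0$, where $ed=d+c$ and so $e\ge2$. The map $\CC[y,z,w]/(z^b+w^a)\to\CC[D]$ is injective, because its source is a two-dimensional domain and $y,z,w$ are local coordinates at $o\in D$. Now Lemma~\ref{homog}(b) gives~(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{acyclic}}]
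Let $X$ be smooth, acyclic, and quasihomogeneous. We go through Table~\ref{tab}. If $\SL_2$ has an open orbit, or if $r\ge2$, then $X\simeq\AA^3$ by~\ref{linear}. The case $r=0$ is clear. If $r=1$, then $F=\mu_d$ for some~$d$. The function $x=t^d$ is regular on~$X$ and vanishes outside $(T\times V)/F$, so $\{x=1\}\simeq V$. Proposition~\ref{rankone} applies.

Conversely, the hypersurface~\eqref{KR} carries the grading in which $x,y,z,w$ have degrees $ab$, $(1-e)ab$, $a$, $b$. The derivations
\[
x^e\partial_z-bz^{b-1}\partial_y,\qquad x^e\partial_w-aw^{a-1}\partial_y
\]
are homogeneous, locally nilpotent, and commute. The resulting group $\GG_m\ltimes\GG_a^2$ is transitive on $\{x\ne0\}$.
\end{proof}

\section{Proof of Theorem~\ref{space}}\label{proofspace}

\begin{lemma}\label{chart}
Let $G\subset\Aut(\AA^3)$ be a connected algebraic subgroup for which $x$ is a semi-invariant. Suppose that $G$ has a one-parameter subgroup $\lambda$ for which $x,y,z$ are homogeneous and $d=\deg x>0$. Then $G$ lies in $\J_{p,q}(1,2)$ or $\J_{p,q}(1,1,1)$ for some chart $(p,q)$.
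\end{lemma}

\begin{proof}
Let $G_1$ be the normal subgroup fixing $x$, so that $G=\lambda(\GG_m)G_1$. By~\ref{plane}, the plane $V=\{x=1\}$ has coordinates in which the action of $G_1$ is affine or triangular and that of $\lambda(\mu_d)\subset G_1$ is diagonal. By Lemma~\ref{homog}(a), they extend to a chart $(p,q)$. The group $\lambda(\GG_m)$ is diagonal in $x,p,q$. The action of $g\in G_1$ on the plane $\lambda(s)V$ is obtained from that of $\lambda(s)^{-1}g\lambda(s)\in G_1$ on $V$ by a diagonal change of coordinates. Hence $g$ is affine (resp.~triangular) in $p,q$ on every plane $x=\mathrm{const}\ne0$. This is the required form.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{space}}]
Let $G=L\ltimes U$ be a Levi decomposition and put $A=\CC[\AA^3]$. Let $s$ be the dimension of a general $U$-orbit. The subalgebra $A^U$ contains all factors of its nonzero elements and has transcendence degree $3-s$. We consider the possible values of~$s$.

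\smallskip

1) $s=0$. Then $G=L$, and $G$ is conjugate into $\J(3)$ by~\ref{linear}.

\smallskip

2) $s=1$. Suppose first that $L'=[L,L]$ is nontrivial. By~\ref{linear}, it acts linearly, either as $\SL_2$ on $\CC^2\oplus\CC$ or as $\SO_3$ or $\SL_3$ on~$\CC^3$. Its invariants have transcendence degree at most~$1$, so $A^U$ contains a highest weight vector of nonzero weight. In all three cases such a vector is divisible by the linear highest weight vector~$x$ of nonzero weight. Hence $A^U$ contains the $L'$-module generated by~$x$. This leaves only the first case, with $A^U=\CC[x,y]$. The group $L$ preserves the $L'$-isotypic component $\langle x,y\rangle$ of~$A^U$. An automorphism of a line is affine, so $G\subset\J(2,1)$.

Now let $L$ be a torus. As $G$ has an open orbit, elements of $A^U$ of the same weight are proportional. So the weights of $A^U$ generate a lattice of rank~$2$. Thus $\dim L\ge2$, and by~\ref{linear} we may assume that $L$ is diagonal. The relations among the weights of $x,y,z$ form a lattice of rank at most~$1$. Therefore an irreducible semi-invariant of $L$ is, up to a scalar, a variable or a binomial $M_1-\gamma M_2$ with two fixed monomials $M_1,M_2$. All these binomials have the same weight. Hence $A^U$ contains a variable, say~$x$. Its weight is nonzero because $G$ has an open orbit. Lemma~\ref{chart} applies.

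\smallskip

3) $s=2$. A subalgebra of $A$ of transcendence degree $1$ that is closed under taking factors is a polynomial ring~\cite{AEH72}. So $A^U=\CC[f]$. The reductive group $L$ acts nontrivially on $\Spec A^U=\AA^1$ and has a fixed point there. We may thus assume that $f$ is a semi-invariant of nontrivial weight. Choose a one-parameter subgroup $\lambda$ of $L$ for which $\deg f>0$.

The field $\CC(f)=\CC(\AA^3)^U$ is algebraically closed in $\CC(\AA^3)$, so a general fiber of $f$ is irreducible. It contains a closed two-dimensional $U$-orbit, and hence is isomorphic to~$\AA^2$. By homogeneity, $\{f=1\}\simeq\AA^2$. Apply Proposition~\ref{rankone}. Its case~(ii) is excluded by~\cite{KML97}. So $f$ belongs to a $\lambda$-homogeneous coordinate system, and Lemma~\ref{chart} applies.

\smallskip

4) $s=3$. Now $U$ is transitive. The stabilizer of a point $o$ maps onto $G/U$, so we may assume that it equals $L\ltimes U_o$. Put $U_1=U_o[U,U]$ and $G_1=LU_1$. Then $W=G/G_1=U/U_1$ is a nonzero vector space on which $G$ acts affinely, and $\Pi=U_1o$ is an affine space stable under~$G_1$. A regular section $\sigma\colon W\to U$ gives an isomorphism
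\[
W\times\Pi\to\AA^3,\qquad(w,c)\mapsto\sigma(w)c.
\]
For $g\in G$ we have $g\sigma(w)=\sigma(gw)g'$ with $g'\in G_1$ depending on $g$ and~$w$. So $g$ acts by $(w,c)\mapsto(gw,g'c)$. If $\dim W$ is $3$ or~$2$, we obtain $\J(3)$ or $\J(2,1)$, respectively. If $\dim W=1$, we apply~\ref{plane} to the action of $G_1$ on $\Pi$ and obtain $\J(1,2)$ or $\J(1,1,1)$.

\smallskip

For the last assertion, the first four groups contain all translations. The other two contain the grading torus and the flows of $x^k\partial/\partial p$ and $x^k\partial/\partial q$ for large~$k$.
\end{proof}

\section{Examples and questions}\label{examples}

\textbf{Actions of rank one on the affine 3-space}.
By Proposition~\ref{rankone}, an embedding of rank $1$ in Theorem~\ref{main}(b) is isomorphic to $\AA^3$ exactly in the following situation. The set $S$ consists of one valuation $v$, which is monomial in some polynomial coordinates $p,q$ on~$V$, with integer values $v(p)=-b$ and $v(q)=-c$, and the functions $t^bp$ and $t^cq$ are $F$-invariant. In this case
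\[
A(S)^F=\CC\bigl[t^{|F|},\,t^bp,\,t^cq\bigr].
\]
The monoids of rank $1$ in~\cite{AAZ} have trivial $F$ and $(p,q)=(\alpha,\beta)$ or $(\alpha,\beta+\alpha^{d+1})$, where $\alpha,\beta$ are linear coordinates on the unipotent radical. For one-sided actions every coordinate system occurs, as the next example shows.

\begin{example}\label{moduli}
Let $(p,q)$ be any automorphism of the $(y,z)$-plane. Using $x$, homogenize the coefficients of the vector fields $\partial/\partial p$ and $\partial/\partial q$ to a common degree $n\ge2$. Together with the scalars, their flows generate a group $G\simeq\GG_m\ltimes\GG_a^2$ with open orbit $\{x\ne0\}\subset\AA^3$.

Suppose that two such groups are conjugate. By conjugacy of maximal tori, the conjugating map may be assumed to normalize the scalars. It is then linear, and after rescaling it preserves the plane $x=1$. On this plane it is affine and conjugates one group of translations to the other. So the two plane automorphisms have the same class in $\Aff_2\backslash\Aut(\AA^2)/\Aff_2$. These double cosets vary in families of arbitrarily large dimension.

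Suppose next that $G$ has one of the first four forms of Theorem~\ref{space} in some coordinates. The subalgebras and modules that define the block form are stable under the scalars. So we may replace the coordinates by their linear parts. The two vector fields raise degrees, hence annihilate the first block, which must therefore consist of $x$ alone. Then some nonzero linear form in $y,z$ has constant derivatives with respect to $p$ and~$q$. This fails for $p=z+y^2$, $q=y+p^2$. Thus charts are needed in Theorem~\ref{space}.
\end{example}

\textbf{The torsion conditions}.
Conditions (A1) and (A3) are not determined by the weighted graph of the blow-ups. For a single valuation at infinity, a similar phenomenon was found in~\cite{Mo16}.

\begin{example}
Take $n\ge4$ branches $q=\alpha_ip+\beta_i+\gamma_ip^{-1}$ with distinct slopes~$\alpha_i$. Blow up three times along each branch at infinity, and let $E_{i1},E_{i2},E_{i3}$ be the exceptional curves. Let $S$ consist of the valuations $(n-3)^{-1}\ord_{E_{i3}}$. The divisor
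\[
P=nL_\infty+\sum_i\bigl((n-1)E_{i1}+(n-2)E_{i2}+(n-3)E_{i3}\bigr)
\]
has degree $1$ on each $E_{i3}$ and degree $0$ on the components of~$B$. As $P^2>0$, the set $S$ is definite, $P_+=P$, and $\Delta_+=B$.

If $S$ is admissible, then for a suitable $k$ a general member of $|kP|$ is a plane curve having $k$ branches with each of the given expansions. The sum of its branches is a polynomial in~$p$, so $\gamma_1+\dots+\gamma_n=0$. This is the Reiss relation. Conversely, the relation guarantees that such a curve exists for $k=1$; see~\cite[Example~1]{We09}. The curve misses~$B$. Hence $S$ is admissible if and only if $\sum\gamma_i=0$.
\end{example}

\begin{example}
Let $C=\{f=0\}$ be a smooth cubic meeting the line at infinity in three distinct points $c_1,c_2,c_3$. Blow up four times along $C$ at each~$c_i$, let $E_i$ be the last exceptional curve, and put $S=\{a_i^{-1}\ord_{E_i}\}$. The polar divisor of $f$ is supported on $B$, has square zero, and has positive degree on the third exceptional curves. So $S$ is indefinite. On $Z_0$ we have $\Div(f)=C+E_1+E_2+E_3$, and $C$ is the only complete curve there. Since $C^2=-3$, we get
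\[
P_-=-\sum a_iE_i-aC\sim_\QQ\sum(a-a_i)E_i,\qquad a=\frac{a_1+a_2+a_3}{3}.
\]
Also $H^1(C,\OO_C(-kC))=0$ for $k\ge1$, so thickening $C$ does not change its Picard group. Thus $S$ is admissible if and only if $\sum(a-a_i)c_i$ is zero in $\Pic(C)\otimes\QQ$. The obstruction is the one in Rees's example~\cite{Re58}.
\end{example}

\textbf{Questions}.
Theorem~\ref{main}(b) decides when two embeddings of a given homogeneous space of a solvable group are isomorphic. We have not solved the corresponding problem for abstract varieties.

\begin{question}
When are two varieties of rank $1$ in Table~\ref{tab} isomorphic if the group actions are ignored?
\end{question}

Propositions~\ref{orbit} and~\ref{embed} hold in every dimension. However, already for $\dim T=\dim V=2$ the algebras $A(S)$ include the bigraded algebra of plane curves with equal multiplicities at given points, which underlies Nagata's counterexample to Hilbert's fourteenth problem~\cite{Na59}. This suggests restricting attention to smooth varieties.

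\begin{question}
Which smooth acyclic affine fourfolds are quasihomogeneous?
\end{question}

\end{document}
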